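\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{\normalsize\sc Polynomial Identities of Ore Extensions over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
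\maketitle

\begin{abstract}
Let $R$ be any PI ring, $\si$ any endomorphism and $\de$ any $\si$-derivation of $R$. It is shown that $R[x;\si,\de]$ is a PI ring if and only if the single element $x$ satisfies an identity of algebraicity over $R$. The criteria of Leroy and Matczuk in terms of the center are extended to semiprime rings with no chain condition. For rings with nilpotent prime radical, in particular for noetherian rings, a criterion in terms of irreducible representations is given which is valid for all $\si$ and $\de$.
\end{abstract}

\section*{\sc\normalsize Introduction}

This paper determines when an Ore extension $S=R[x;\si,\de]$ is a PI ring. The only assumption in the main theorem is the obviously necessary one, that $R$ itself is PI.

Earlier answers depend on the structure theory of $R$. For an automorphism $\si$, Cauchon \cite{C} treated simple rings, while the case $\de=0$ was settled for semiprime rings by Pascaud and Valette \cite{PV} and for noetherian rings by Damiano and Shapiro \cite{DS}.

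The closest work is that of Leroy and Matczuk \cite{LM}. Their Theorem 3.7 assumes that $R$ is semiprime, that $R$ has the ACC on annihilators and that $\si$ is injective. It shows that $S$ is then PI exactly when it has a nonconstant central polynomial with regular leading coefficient, and it gives an equivalent finiteness condition on the center of $R$ over its subring of constants. Their Theorem 4.7 allows any $\si$, but requires $R$ to be noetherian and $\de=0$.

For prime coefficient rings see also Chuang and Lee \cite{CL}. Iterated extensions and skew PBW extensions of prime rings are studied in \cite{LM2}, \cite{BZ} and \cite{GG}.

Section 1 collects the tools from PI theory.

In Section 2 all the above hypotheses are removed. Theorem \ref{main} says that $S$ is PI if and only if, for some $n$,
$$\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}a_1x^{\pi(1)}a_2\cdots a_nx^{\pi(n)}=0\qquad\mbox{for all }a_1,\dots,a_n\in R,$$
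where $\pi$ runs over the permutations of $\{0,\dots,n\}$. It also exhibits an identity of $S$. The proof adapts the method of Razmyslov and Zubrilin (cf. \cite{KR2}) to a ring in which a Capelli polynomial vanishes only on the powers of one element. It follows that $R[x;\de]$ is PI if and only if a noncommutative Wronskian vanishes on $R$, and there is a parallel result for $R[x;\si]$ (Corollary \ref{wronskian}).

In Section 3 the ring $R$ is semiprime and $\si$ is injective. Theorem \ref{semiprime} gives both criteria of Leroy and Matczuk in a form which needs no chain condition. Example \ref{noregular} shows that their original form fails in this generality.

Section 4 deals with rings whose prime radical is nilpotent, a class containing all semiprime and all noetherian rings. Here $\si$ and $\de$ are arbitrary. Theorem \ref{nilpotent} splits the PI property of $S$ into a periodicity condition on $\si$ and a lying over condition for representations. When $\si$ is onto or $R$ is commutative, the latter can be replaced by a condition on $\de$ alone (Corollary \ref{separate}).

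\section{\sc\normalsize Preliminaries}

Rings are associative with unity and homomorphisms preserve the unity. The center of a ring $A$ is $Z(A)$. A PI ring is a ring satisfying a monic identity over $\ZZ$, which can be taken multilinear. The standard polynomial of degree $n$ is $s_n$.

We always write $S=R[x;\si,\de]$, with coefficients on the left and $xa=\si(a)x+\de(a)$. Comparing terms of top degree shows that every multilinear identity of $S$ holds in $R[x;\si]$.

For $z\in Z(A)$ we put $A_z=A[z^{-1}]$. If $A$ is semiprime, then $z^2a=0$ implies $za=0$. Hence the kernel of $A\to A_z$ is the annihilator of $z$, and $A_z$ is semiprime with center $Z(A)_z$.

The following facts are classical (cf. \cite[Chapter 13]{MR}, \cite{R}).

\begin{prop}\label{classical}
\begin{enumerate}
\item Matrix rings over a PI ring are PI. A ring generated by $k$ elements as a left or right module over a subring $A$ is a homomorphic image of a subring of $M_k(A)$. It satisfies $s_{2k}$ when $A$ is commutative.
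\item Modulo the consequences of a monic multilinear polynomial of degree $\ell$, the additive group of multilinear polynomials over $\ZZ$ in $N$ variables is generated by at most $\ell^{2N}$ elements.
\item Every nonzero ideal of a semiprime PI ring $A$ contains a central element $z\ne0$ such that $A_z$ is an Azumaya algebra over its center.
\end{enumerate}
\end{prop}

Statement (2) is Latyshev's form of Regev's bound \cite{La}; the generators are the monomials with no decreasing subsequence of length $\ell$. For (3), first invert a nonzero central element of the ideal, which exists by Rowen's theorem. Then invert a nonzero value of a central polynomial for the PI degree of the resulting ring, and apply the Artin--Procesi theorem.

\begin{definition}
Fix an element $x$ of a ring $A$. For $F=\sum_kc_kt_0^{k_0}\cdots t_n^{k_n}$ in the commutative ring $\ZZ[t_0,\dots,t_n]$ and $a_1,\dots,a_n\in A$, put
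$$F\ev{a_1,\dots,a_n}=\sum_kc_k\,x^{k_0}a_1x^{k_1}\cdots a_nx^{k_n}.$$
We call $F$ a \emph{relation} of $x$ if this is zero for all $a_i\in A$. We call $F$ \emph{primitive} if its coefficients generate the unit ideal of $\ZZ$. Finally,
$$\Delta_n=\prod_{0\le i<j\le n}(t_j-t_i)=\sum_\pi\sgn(\pi)\,t_0^{\pi(0)}\cdots t_n^{\pi(n)} .$$
\end{definition}

\begin{lemma}\label{ideal}
The relations of $x$ in $\ZZ[t_0,\dots,t_n]$ form an ideal $I_n$. If $F\in I_n$ and $0\le i_0<\dots<i_n\le N$, then $F(t_{i_0},\dots,t_{i_n})\in I_N$.
\end{lemma}
\begin{proof}
We have $(t_0F)\ev{a}=xF\ev{a}$ and $(t_iF)\ev{a}=F\ev{a_1,\dots,a_ix,\dots,a_n}$ for $i\ge1$. The value of $F(t_{i_0},\dots,t_{i_n})$ at $a_1,\dots,a_N$ is $b_0F\ev{b_1,\dots,b_n}b_{n+1}$, where the $b_j$ are products of consecutive $a_i$.
\end{proof}

In particular, $\Delta_n\in I_n$ implies $\Delta_N\in I_N$ for $N\ge n$. The next lemma is a variant of the observation of Nagpal and Snowden \cite{NS} that a nonzero symmetric ideal contains a discriminant.

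\begin{lemma}\label{discriminant}
If $x$ has a primitive relation $F\in I_n$ of degree less than $h$ in each variable, then $\Delta_N$ is a relation of $x$ for $N=(n+1)h-1$.
\end{lemma}
\begin{proof}
Split $t_0,\dots,t_N$ into $n+1$ consecutive blocks of size $h$, and let $V_0,\dots,V_n$ be their Vandermonde matrices. Let $c=(c_k)$ be the column of coefficients of $F$. The entries of $(V_0\otimes\dots\otimes V_n)c$ are obtained by substituting in $F$ one variable from each block, so they lie in $I_N$. Multiplying by the Kronecker product of the adjugates of the $V_j$, we get $c_k\prod_j\det V_j\in I_N$ for all $k$. As $F$ is primitive, $\prod_j\det V_j\in I_N$. This product divides $\Delta_N$.
\end{proof}

The equation $\Delta_n\ev{a_1,\dots,a_n}=0$ is known as the identity of algebraicity (cf. \cite{KR}). We need the following known fact over $\ZZ$, so we include a proof.

\begin{prop}\label{algebraicity}
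For every $\ell$ there is $k\ge1$ such that $\Delta_k$ is a relation of every element of every ring satisfying a monic multilinear identity of degree $\ell$.
\end{prop}
\begin{proof}
Choose $n$ with $(n+1)!>\ell^{2(2n+1)}$. By Proposition \ref{classical}(2), the $(n+1)!$ monomials $X_{\pi(0)}Y_1X_{\pi(1)}\cdots Y_nX_{\pi(n)}$ span, modulo the identities of the ring, an abelian group which can be generated by fewer than $(n+1)!$ elements. By the theory of elementary divisors, some linear combination of these monomials with coprime coefficients is an identity. Substituting $X_i=x^i$ gives a primitive relation of degree at most $n$ in each variable. Now apply Lemma \ref{discriminant}.
\end{proof}

\section{\sc\normalsize Arbitrary Coefficient Ring}

We first check that relations of the indeterminate $x\in S$ can be tested on $R$.

\begin{lemma}\label{test}
If $F\ev{a_1,\dots,a_n}=0$ for all $a_i\in R$, then $F$ is a relation of $x$ in $S$.
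\end{lemma}
\begin{proof}
Let $I\subseteq\ZZ[t_0,\dots,t_n]$ be the additive group of polynomials which vanish in this sense on $R$. Clearly $t_nI\subseteq I$. For $j<n$ and $a\in R^n$, the rule for $xa_{j+1}$ gives
$$(t_jF)\ev{a}=(t_{j+1}F)\ev{a_1,\dots,\si(a_{j+1}),\dots,a_n}+F\ev{a_1,\dots,\de(a_{j+1}),\dots,a_n}.$$
By descending induction, $t_jI\subseteq I$ for all $j$. Hence, for $F\in I$,
$$F\ev{a_1x^{k_1},\dots,a_nx^{k_n}}=(t_1^{k_1}\cdots t_n^{k_n}F)\ev{a}=0,$$
and the lemma follows by additivity.
\end{proof}

For an element $x$ of an arbitrary ring $A$ and $k\ge1$, adjoin central indeterminates and put
$$\chi_k(t)=(t-t_0)\cdots(t-t_{k-1}),\qquad T_k=A[t_0,\dots,t_{k-1}]/(\chi_k(x)).$$
Let $H_k$ be the kernel of $A\to T_k$. This is a one-element version of the obstruction to integrality used by Razmyslov and Zubrilin for algebras with a Capelli identity (cf. \cite{KR2}). In the next proposition no identity is imposed on $A$.

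\begin{prop}\label{obstruction}
If $\Delta_n$ is a relation of $x\in A$, where $n\ge1$, then $H_1H_2\cdots H_n=0$ and $H_n^n=0$.
\end{prop}
\begin{proof}
Let $J_k$ be the ideal of $A$ generated by all values $\Delta_k\ev{a_1,\dots,a_k}$. Thus $J_0=A$ and $J_n=0$. We claim that $J_{k-1}H_k\subseteq J_k$.

Fix $a\in A^{k-1}$ and define an additive map
$$\Phi\colon A[t_0,\dots,t_{k-1}]=\ZZ[t_0,\dots,t_{k-1}]\otimes A\to A,\qquad \Phi(p\otimes s)=(p\Delta_{k-1})\ev{a}\,s .$$
Write $\chi_k(t)=\sum_je_jt^j$ with $e_j\in\ZZ[t_0,\dots,t_{k-1}]$. The ideal $(\chi_k(x))$ is additively spanned by the elements $p\,s\chi_k(x)s'$, where $p\in\ZZ[t_0,\dots,t_{k-1}]$ and $s,s'\in A$. Since $\Delta_{k-1}\chi_k(t_k)=\Delta_k$, we have
$$\Phi(p\,s\chi_k(x)s')=\sum_j(pe_j\Delta_{k-1})\ev{a}\,sx^js'=(p\Delta_k)\ev{a,s}\,s'.$$
The last element lies in $J_k$, by Lemma \ref{ideal} applied to $A/J_k$. Therefore $\Delta_{k-1}\ev{a}\,u=\Phi(u)\in J_k$ for every $u\in H_k$. As $H_k$ is an ideal, the claim follows.

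The claim gives $H_1\cdots H_n\subseteq J_n=0$. For $k\le n$, the substitution $t_k=\dots=t_{n-1}=0$ defines a homomorphism $T_n\to T_k$. So $H_n\subseteq H_k$, and $H_n^n=0$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $R$ be a PI ring, $\si$ an endomorphism and $\de$ a $\si$-derivation of $R$. The following conditions are equivalent:
\begin{enumerate}
\item $S=R[x;\si,\de]$ is a PI ring.
\item There is $n\ge1$ such that, for all $a_1,\dots,a_n\in R$,
$$\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}a_1x^{\pi(1)}\cdots a_nx^{\pi(n)}=0 .$$
\item There is a primitive polynomial $F$ such that $F\ev{a_1,\dots,a_n}=0$ for all $a_1,\dots,a_n\in R$.
\item There is a ring homomorphism $\varphi\colon S\to T$ with nilpotent kernel such that $\varphi(x)$ is integral over $Z(T)$.
\end{enumerate}
If (2) holds and $f_k$ is a multilinear identity of $M_k(R)$, then $S$ satisfies the product $f_1f_2\cdots f_n$, taken in disjoint variables. In particular, if $R$ is commutative, then $S$ satisfies $s_2s_4\cdots s_{2n}$.
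\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Proposition \ref{algebraicity}, and $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$. By Lemmas \ref{test} and \ref{discriminant}, some $\Delta_N$, $N\ge1$, is a relation of $x$ in $S$. By Proposition \ref{obstruction}, the map $S\to T_N$ has nilpotent kernel.

$(4)\Rightarrow(1)$. The ring $\varphi(R)Z(T)$ satisfies the multilinear identities of $R$. As a left module over it, $\varphi(S)Z(T)$ is generated by finitely many powers of $\varphi(x)$. By Proposition \ref{classical}(1), $S/\ker\varphi$ satisfies a monic identity. A power of this identity holds in $S$.

Finally, suppose that (2) holds. The ring $T_k$ is generated by $1,x,\dots,x^{k-1}$ as a left module over the image of $R[t_0,\dots,t_{k-1}]$, so it satisfies $f_k$. Thus the values of $f_k$ on $S$ lie in $H_k$. By Lemma \ref{test} and Proposition \ref{obstruction}, $H_1\cdots H_n=0$.
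\end{proof}

Taking coefficients turns (2) into finitely many identities of $R$ involving $\si$ and $\de$. When one of the two maps is trivial, a single identity is enough. For an additive map $\phi\colon R\to R$, put
$$W_n(\phi;a_0,\dots,a_n)=\sum_\pi\sgn(\pi)\,\phi^{\pi(0)}(a_0)\,\phi^{\pi(1)}(a_1)\cdots\phi^{\pi(n)}(a_n).$$
For commutative $R$ this is $\det(\phi^i(a_j))_{0\le i,j\le n}$.

\begin{corollary}\label{wronskian}
Let $R$ be a PI ring.
\begin{enumerate}
\item For a derivation $\de$, the ring $R[x;\de]$ is PI if and only if $W_n(\de)$ vanishes on $R$ for some $n$.
\item For an endomorphism $\si$, the ring $R[x;\si]$ is PI if and only if $W_n(\si)$ vanishes on $\si^m(R)$ for some $m,n$. If $\si$ is injective, one can take $m=0$.
\end{enumerate}
If the extension satisfies a monic multilinear identity of degree $\ell$, one can take $n=n(\ell)$ depending only on $\ell$ and such that $\Delta_n$ is a relation of $x$.
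\end{corollary}
\begin{proof}
Let $L$ and $P$ be the left and right multiplications by $x$. For operators $D_0,\dots,D_n\in\ZZ[L,P]$, consider
\begin{equation}\label{alt}
\sum_\pi\sgn(\pi)\,D_{\pi(0)}(a_0)\cdots D_{\pi(n)}(a_n).
\end{equation}
Suppose the extension is PI, and take $k$ from Proposition \ref{algebraicity}. On $T_k$, every $D_j$ is a $Z(T_k)$-linear combination of the $k^2$ operators $L^iP^{i'}$, $0\le i,i'<k$. The sum \eqref{alt} is multilinear and alternating in the $D_j$, so it lies in $H_k$ when $n=k^2$.

Now put $n=n(\ell)=k(k^2+1)-1$, so that $n\ge k$. Split the positions into $k$ consecutive blocks of size $k^2+1$, and group the permutations according to the images of the blocks. This writes \eqref{alt} as a signed sum of products of $k$ elements of $H_k$. Hence \eqref{alt} is zero.

(1) For $D_j=(L-P)^j$, the sum \eqref{alt} is $W_n(\de;a_0,\dots,a_n)$. This proves necessity. The same sum is $F\ev{a_0,\dots,a_n}$ for $F=\Delta_n(t_0-t_1,\dots,t_n-t_{n+1})$. This polynomial comes from $\Delta_n$ by a change of variables invertible over $\ZZ$, so it is primitive. Theorem \ref{main} gives sufficiency.

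(2) For $D_j=L^jP^{n-j}$, the sum \eqref{alt} is
$$W_n(\si;a_0,\si^n(a_1),\si^{2n}(a_2),\dots,\si^{n^2}(a_n))\,x^{n(n+1)} .$$
This proves necessity, with $m=n^2$. Conversely, if $W_n(\si)$ vanishes on $\si^m(R)$, then \eqref{alt} is killed by left multiplication by $x^m$. So condition (3) of Theorem \ref{main} holds for
$$F=t_0^m\sum_\pi\sgn(\pi)\prod_{i=0}^nt_i^{\pi(i)}t_{i+1}^{n-\pi(i)},$$
which is primitive because different $\pi$ give different monomials. The assertion on injective $\si$ follows from $W_n(\si;\si^m(a))=\si^m(W_n(\si;a))$.
\end{proof}

\section{\sc\normalsize Semiprime Coefficient Ring}

In this section $R$ is a semiprime PI ring and $\si$ is injective. No chain condition is assumed. We put
$$Z=Z(R),\qquad Z^\si=\{z\in Z\mid\si(z)=z\},\qquad C=\{z\in Z^\si\mid\de(z)=0\}.$$
The ring $C$ is central in $S$. For $0\ne c\in C$ we have $S_c=R_c[x;\si,\de]$. Here $\si$ is again injective, and the three rings above become $Z_c$, $(Z^\si)_c$ and $C_c$. The multilinear identities of $S$ hold in $S_c$.

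Let $E$ be the set of those $z\in Z$ for which $R_z$ is Azumaya over $Z_z$. It is an ideal of $Z$, since being Azumaya is a Zariski local property. By Proposition \ref{classical}(3), it has zero annihilator. We fix $m$ such that $R$ satisfies a monic identity of degree at most $2m$. Then the ranks of these Azumaya algebras are at most $m^2$. Note also that a subset of $Z$ with zero annihilator in $Z$ has zero annihilator in $R$, because nonzero ideals of $R$ meet $Z$.

We shall use two known results.
\begin{itemize}
\item Let $A$ be an Azumaya algebra. Its $Z(A)$-linear derivations are inner. Its $Z(A)$-algebra endomorphisms are automorphisms, and they are inner if $Z(A)$ is semilocal \cite{DI}.
\item Let $G$ be a finite group of automorphisms of a commutative ring $B$. If $(g-1)(B)$ generates the unit ideal for every $g\ne1$, then $B$ is a finitely generated projective $B^G$-module of rank $|G|$ \cite{CHR}.
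\end{itemize}

\begin{lemma}\label{center}
Suppose $S$ satisfies a monic multilinear identity of degree $\ell$, and let $n=n(\ell)$. Then:
\begin{enumerate}
\item $\si(Z)=Z$, and $\si^{n!}$ is the identity on $Z$.
\item If $z\in Z^\si$, then $n!\,\de(z)=0$ and $z^{n!}\in C$.
\item Every nonzero $\si$-stable ideal of $Z$ contains a nonzero element of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A=\bigcup_i\si^{-i}(R)$ be the Jordan extension of $R$ \cite{Jo}. It is a semiprime PI ring and $\si$ is an automorphism of it. As $R[x;\si]$ satisfies the given identity, $W_n(\si)$ vanishes on $R$, and hence on $A$.

Thus, for any homomorphism $\rho$ from $Z(A)$ to a field, the maps $\rho,\rho\si,\dots,\rho\si^n$ are linearly dependent. By Dedekind's lemma two of them coincide, so $\rho\si^{n!}=\rho$. Since $Z(A)$ is reduced, $\tau=\si^{n!}$ is the identity on $Z(A)$. Every element of $A$ is moved into $R$ by a power of $\tau$, so $Z(A)\subseteq Z$.

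It remains to show that every $z\in Z$ is central in $A$. If it is not, the ideal generated by $[z,A]$ contains $0\ne c\in Z(A)$ such that $A_c$ is a finitely generated $Z(A)_c$-module. Applying a power of $\tau$, we can choose the generators in $R$. Then $z$ is central in $A_c$. So $c[z,A]=0$ and $c^2=0$, a contradiction.

(2) For $z\in Z$ and $a\in R$, the equality $\de(za)=\de(az)$ reads
\begin{equation}\label{commute}
(\si(z)-z)\de(a)=\si(a)\de(z)-\de(z)a .
\end{equation}
Let $z\in Z^\si$, $u=\de(z)$ and $D(s)=sz-zs$ for $s\in S$. Then $D(x)=u$ and $D(R)=0$. So $D^j(x^j)=j!\,u^j$, and $D^j(x^i)=0$ for $i<j$. Expanding the commutators shows that
$$\sum_\pi\sgn(\pi)\,x^{\pi(0)}D(x^{\pi(1)})\cdots D^n(x^{\pi(n)})$$
lies in the ideal generated by the values of $\Delta_n$, so this sum is zero. Only the identity permutation contributes to it. Hence $1!\,2!\cdots n!\,u^{n(n+1)/2}=0$, and $v=n!\,u$ is nilpotent. By \eqref{commute}, $vR\subseteq Rv$. So $Rv$ is nilpotent and $v=0$. Finally, $\de(z^{n!})=n!\,z^{n!-1}u=0$.

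(3) Let $z\ne0$ belong to the ideal. The nonleading coefficients of $\prod_{0\le i<n!}(t-\si^i(z))$ lie in the ideal and in $Z^\si$. They are not all zero, as $z$ is not nilpotent. Now use (2).
\end{proof}

The division into cases in the next proof follows the treatment of prime rings in \cite{LM}. The new point is that the bounds are uniform.

\begin{prop}\label{generic}
Suppose $S$ is PI. Then there is an integer $b$ such that every nonzero $\si$-stable ideal of $Z$ contains an element $0\ne c\in C$ with the following properties:
\begin{enumerate}
\item $Z_c$ is a free $C_c$-module of rank at most $b$;
\item $S_c$ contains a nonconstant central polynomial of degree at most $b$ with invertible leading coefficient.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n$ be as in Lemma \ref{center}. All bounds below depend only on $m$ and $n$. By \emph{shrinking} we mean replacing $R$ by $R_c$, where $0\ne c\in C$. Finitely many shrinkings amount to one. By Lemma \ref{center}, shrinking allows us to invert any nonzero element of $Z^\si$, and to turn any nonzero $\si$-stable ideal of $Z$ into the unit ideal.

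We do this first for the given ideal. We do it next for $\bigcap_{0\le i<n!}\si^i(E)$, which is nonzero because it has zero annihilator. Then $R$ is Azumaya over $Z$. We can also arrange that each of the finitely many ideals generated by the sets $(\si^j-1)(Z)$ is either $0$ or $Z$.

Let $k\le n!$ be the order of $\si$ on $Z$; further shrinking does not change it. Then $Z$ is projective of rank $k$ over $Z^\si$. The $Z$-linear endomorphism $\si^k$ of $R$ is an automorphism, so $\si$ is one too. Moreover, $\si^k$ becomes inner on localizing at a prime of $Z^\si$, since $Z$ then becomes semilocal. As $R$ is a finitely generated $Z^\si$-module, we may assume after shrinking that $Z$ is free over $Z^\si$ and that there is a unit $u\in R$ with
$$ru=u\si^k(r)\qquad\mbox{for all }r\in R .$$

\emph{Case 1: $k>1$.} Write $1=\sum_iw_i(\si(z_i)-z_i)$ with $w_i,z_i\in Z$, and put $q=\sum_iw_i\de(z_i)$. By \eqref{commute}, $\de(a)=\si(a)q-qa$ for all $a\in R$. Hence $C=Z^\si$, which gives (1).

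The element $y=x+q$ satisfies $ya=\si(a)y$. The elements $f_i=\si^i(u)y^k$ centralize $R$. They commute with each other, as $f_i\in Rf_j$ for all $i,j$. Also $yf_i=f_{i+1}y$, and $f_k=f_0$ because $\si^k(u)=u$. So $f_0\cdots f_{k-1}$ is central. It has degree $k^2$ and invertible leading coefficient.

\emph{Case 2: $k=1$.} Now $Z=Z^\si$ and $S=R[y;d]$, where $y=ux$ and $d=u\de$ is a derivation. The ring $C$ is the kernel of $d\colon Z\to Z$. If $d(Z)=0$, then $C=Z$ and $d$ is inner, so $y-q$ is central for some $q\in R$.

Suppose $d(Z)\ne0$. Inverting a nonzero $d(z)$, we get $n!=0$ in $Z$ by Lemma \ref{center}(2). Since $Z$ is reduced, we may assume after inverting an integer that it has prime characteristic $p\le n$.

By Corollary \ref{wronskian}, $W_n(d)$ vanishes. So there are $r\le n$ and $z_1,\dots,z_r\in Z$ such that $w=W_{r-1}(d;z_1,\dots,z_r)\ne0$, while $W_r(d)$ vanishes on $Z$. Invert $w$. For each $z\in Z$ there are then unique $c_j\in Z$ with
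$$d^i(z)=\sum_jc_jd^i(z_j)\qquad(0\le i<r).$$
Since $W_r(d;z_1,\dots,z_r,z)=0$, the same equality holds for $i=r$. Applying $d$ therefore gives $\sum_jd(c_j)d^i(z_j)=0$ for $i<r$, so all $d(c_j)=0$. Thus $z_1,\dots,z_r$ is a basis of $Z$ over $C$, which gives (1).

After shrinking again, $R$ is free over $C$ of rank $h\le nm^2$. The elements $d^{p^i}$, $0\le i\le h^2$, of $\End_C(R)$ are then linearly dependent over $C$. Inverting the last nonzero coefficient of a dependence, we get $d^{p^e}+\sum_{i<e}c_id^{p^i}=0$ with $c_i\in C$ and $e\le h^2$. Since $[y^{p^i},a]=d^{p^i}(a)$, the polynomial $y^{p^e}+\sum_{i<e}c_iy^{p^i}$ is central. This gives (2).
\end{proof}

\begin{lemma}\label{meets}
If $Z$ is a free $C$-module of finite rank, then $E\cap C$ has zero annihilator in $Z$.
\end{lemma}
\begin{proof}
By freeness, it suffices to show that no $0\ne a\in C$ annihilates $E\cap C$. Choose $r\ge0$ maximal such that the coordinate matrix of some $z_1,\dots,z_r\in E$ has an $r\times r$ minor $w$ with $c=aw\ne0$. Over $C_c$ this minor is invertible and all larger minors formed from elements of $E$ vanish. So $z_1,\dots,z_r$ generate $E_c$.

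Let $\pp$ be a minimal prime of $C$ with $c\notin\pp$. The ideal $E_c$ of $Z_c$ is finitely generated and has zero annihilator, so $E_\pp$ has zero annihilator in $Z_\pp$. But $Z_\pp$ is finite dimensional over the field $C_\pp$, whence $E_\pp=Z_\pp$. Therefore $E$ contains an element of $C\setminus\pp$, and its product with $a$ is nonzero.
\end{proof}

\begin{theorem}\label{semiprime}
Let $R$ be a semiprime PI ring, $\si$ an injective endomorphism and $\de$ a $\si$-derivation of $R$. The following conditions are equivalent:
\begin{enumerate}
\item $S=R[x;\si,\de]$ is a PI ring.
\item For some $n$, the set of $c\in C$ such that $Z_c$ is a free $C_c$-module of rank at most $n$ has zero annihilator in $Z$.
\item For some $n\ge1$, the set of leading coefficients of the central polynomials of degree $n$ in $S$ has zero left annihilator in $R$.
\end{enumerate}
If they hold, then $\si$ restricts to an automorphism of $Z$ of finite order.
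\end{theorem}
\begin{proof}
$(1)\Rightarrow(2),(3)$. Let $X$ be the set of nonzero $c\in C$ with the two properties in Proposition \ref{generic}. Its annihilator in $Z$ is a $\si$-stable ideal which does not meet $X$, so it is zero. This gives (2).

Let $c\in X$. Taking a power, we find in $S_c$ a central polynomial of degree $b!$ with invertible leading coefficient. Its product with some power of $c$ is the image of a polynomial $g\in S$ of the same degree. Then $c[g,S]=0$, so $cg$ is central in $S$. Its coefficient of $x^{b!}$ is a unit in $R_c$, so any left annihilator of this coefficient annihilates $c$. This gives (3).

$(2)\Rightarrow(1)$. We show that $S$ satisfies $s_{2nm^2}$. As $S$ embeds in the product of the rings $S_c$ with $c$ as in (2), we may assume that $Z$ is free of rank at most $n$ over $C$. By Lemma \ref{meets}, $S$ embeds in the product of the rings $S_\pp$, where $\pp$ runs over the primes of $C$ not containing $E\cap C$.

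For such $\pp$, the module $R_\pp$ is finitely generated projective of rank at most $m^2$ over the semilocal ring $Z_\pp$. So it has $m^2$ generators over $Z_\pp$, and $nm^2$ generators over $C_\pp$. The latter generate $S_\pp$ as a right module over the commutative ring $C_\pp[x]$, and Proposition \ref{classical}(1) applies.

$(3)\Rightarrow(1)$. Let $f=ax^n+\cdots$ be central, so that $ra=a\si^n(r)$ for $r\in R$. Let $P$ be a prime ideal of $R$ with $a\notin P$, and let $Q$ be the simple artinian central localization of $R/P$. If $ra\in P$, then $rRa\subseteq raR\subseteq P$, so $r\in P$. Hence $a$ is invertible in $Q$.

Let an indeterminate $t$ act on the bimodule $Q\otimes_RS=\bigoplus_iQx^i$ as multiplication by $f$. This makes it a free left $Q[t]$-module with basis $1,x,\dots,x^{n-1}$. So $S$ acts on it through $M_n(Q[t])$, which satisfies $s_{2nm}$. Consequently, every coefficient $r$ of a value of $s_{2nm}$ on $S$ belongs to $P$.

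It follows that $ra$ lies in every prime ideal of $R$, that is, $ra=0$. This holds for all the leading coefficients $a$ in (3), so $r=0$.

The last assertion is Lemma \ref{center}(1).
\end{proof}

\begin{remark}
Suppose $R$ has the ACC on annihilators and $S$ is PI. A maximal family of pairwise orthogonal elements of $X$ is then finite, and its sum is regular by Proposition \ref{generic}. Adding the corresponding polynomials $cg$, we obtain a central polynomial with regular leading coefficient. So in this case (3) is the condition of \cite[Theorem 3.7]{LM}.
\end{remark}

In general a single polynomial is not enough.

\begin{example}\label{noregular}
Let $R$ be the ring of sequences in $M_2(\QQ)$ which are eventually equal to a fixed scalar matrix. Let $\si$ act on each term by $r\mapsto uru^{-1}$, where $u=\mathrm{diag}(1,2)$. Then $R$ is semiprime. The ring $R[x;\si]$ is PI, as it embeds in a product of copies of $M_2(\QQ[t])$. If $a=(a_i)$ is the leading coefficient of a central polynomial of degree $n\ge1$, then every $a_iu^n$ is scalar. So $a_i=0$ for large $i$, and $a$ is a zero divisor. Also, $Z=C$ has infinite uniform dimension over itself. Thus both criteria of \cite[Theorem 3.7]{LM} fail.
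\end{example}

Injectivity cannot be dropped from Theorem \ref{semiprime}. For $R=\QQ[y]$ and $\si(y)=0$, the ring $R[x;\si]$ is PI by Corollary \ref{wronskian}. It has no nonconstant central polynomial, since $ya=a\si^n(y)$ with $n\ge1$ forces $a=0$.

\section{\sc\normalsize Coefficient Ring with Nilpotent Radical}

In this section $R$ is a PI ring with prime radical $B$, and $\si$, $\de$ are arbitrary.

A \emph{representation} of a ring is a right module which is also a vector space over an algebraically closed field $K$, the ring acting by $K$-linear maps. The field is allowed to vary; homomorphisms and subrepresentations are understood over a fixed $K$. Irreducible representations of $R$ are always taken finite dimensional. Their dimensions are at most half the degree of a monic identity of $R$. By Posner's theorem every prime ideal of $R$ is the annihilator of one of them, so their annihilators intersect in $B$.

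The twist $V^\si$ of a representation $V$ of $R$ is the space $V$ with $r$ acting as $\si(r)$. Subrepresentations of $V$ are also subrepresentations of $V^\si$. For irreducible $V$, let $\Gamma(V)$ be the set of isomorphism classes of composition factors of all the twists $V^{\si^i}$, $i\ge0$. We consider two conditions depending on an integer $d\ge1$.
\begin{itemize}
\item[$(\mathrm{A}_d)$] $|\Gamma(V)|\le d$ for every irreducible representation $V$ of $R$.
\item[$(\mathrm{B}_d)$] Every irreducible representation of $R$ embeds in the restriction to $R$ of a representation of $S$ of dimension at most $d$.
\end{itemize}

Put $M(V)=V\otimes_RS=\bigoplus_iVx^i$. The functor $M$ is exact. The subspaces $M_i=\bigoplus_{j\le i}Vx^j$ are $R$-stable, and $M_i/M_{i-1}\simeq V^{\si^i}$.

\begin{lemma}\label{necessary}
If $S$ satisfies a monic multilinear identity of degree $\ell\ge2$, then $(\mathrm{A}_d)$ and $(\mathrm{B}_d)$ hold for $d=\ell^\ell$.
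\end{lemma}
\begin{proof}
Every member of $\Gamma(V)$ ends a chain $V=U_0,U_1,\dots,U_k$ in which $U_{i+1}$ is a composition factor of $U_i^\si$. In a shortest chain the terms are pairwise nonisomorphic. There are at most $\ell$ choices at each step. So for $(\mathrm{A}_d)$ it suffices to exclude a chain $U_0,\dots,U_\ell$ of pairwise nonisomorphic terms.

Suppose there is one. Extend $\si$ linearly to $R'=K\otimes_\ZZ R$. The ring $R'[x;\si]$ satisfies the given identity, and we may assume that $X_1\cdots X_\ell$ occurs in it with coefficient $1$. This ring acts on the finite dimensional space $U=\bigoplus_{i\le\ell}U_0x^i$, with $x^{\ell+1}$ acting as zero. All $U_i$ are composition factors of $U$ over $R'$. By lifting idempotents, we find $e_0,\dots,e_\ell\in R'$ which act on $U$ as orthogonal idempotents, with $e_i$ acting as the identity on $U_i$.

Substitute $X_i=e_{i-1}xe_i$. Since $UX_iX_j=0$ unless $j=i+1$, the identity shows that $U$ is killed by
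$$e_0xe_1\cdots xe_\ell=w_0x^\ell,\qquad\mbox{where }w_\ell=e_\ell,\quad w_i=e_i\si(w_{i+1}).$$
Thus $U_0w_0=0$. However, $U_\ell w_\ell\ne0$, and $U_{i+1}w_{i+1}\ne0$ implies $U_iw_i=U_i\si(w_{i+1})\ne0$. This is a contradiction.

For $(\mathrm{B}_d)$, let $L$ be a simple quotient of the finitely generated $K\otimes_\ZZ S$-module $M(V)$. As $V$ is irreducible and generates $M(V)$, it embeds in $L$. Since $L$ is finitely generated over $K[x]$, the space $L/L(x-\lambda)$ is nonzero and finite dimensional for some $\lambda\in K$. The division algebra of endomorphisms of $L$ acts on this space, so it equals $K$. The density theorem now gives $\dim L\le\ell/2$.
\end{proof}

\begin{lemma}\label{induced}
Suppose that $(\mathrm{A}_d)$ and $(\mathrm{B}_d)$ hold, and let $V$ be irreducible.
\begin{enumerate}
\item $M(V)$ has a subrepresentation $N$ of codimension at most $d$ such that $N\cap V=0$ and $N=(N\cap M_d)S$.
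\item Suppose all $V^{\si^i}$ are irreducible. Then $M(V)$ has a subrepresentation $N'$ of codimension at most $d^2$ such that
$$M(V)=M_{d^2}+N',\qquad N'=\bigoplus_{r\ge0}\theta^r(Y),$$
where $\theta$ is an injective endomorphism of the representation $N'$ of $S$, and $Y\subseteq M_{d^2}$ is an $R$-stable subspace of dimension at most $d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The embedding given by $(\mathrm{B}_d)$ extends to $M(V)$. Let $N$ be the kernel of the extension. Let $\Lambda_i\subseteq V$ consist of the coefficients of $x^i$ in the elements of $N\cap M_i$. Then $0=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ and $\sum_i\codim\Lambda_i=\codim N\le d$. Hence $\Lambda_d=V$, and induction on the degree shows that $N\cap M_d$ generates $N$.

(2) Each $\Lambda_i$ is a subrepresentation of $V^{\si^i}$, so it is $0$ or $V$. Let $k$ be minimal with $\Lambda_k=V$. Then $1\le k\le d$ and $N\cap M_k\simeq V^{\si^k}$. This induces an isomorphism $M(V^{\si^k})\to N$ which raises all degrees by $k$.

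Repeating the construction, we obtain $M(V)=N^0\supset N^1\supset\dots\supset N^d$ and isomorphisms $M(V^{\si^{k_j}})\to N^j$ raising degrees by $k_j$. Here $0=k_0<\dots<k_d\le d^2$ and $\codim N^d\le d^2$. By $(\mathrm{A}_d)$, we have $V^{\si^{k_i}}\simeq V^{\si^{k_j}}$ for some $i<j\le d$. So there is an isomorphism $\theta\colon N^i\to N^j$ raising degrees by $k_j-k_i>0$.

Put $N'=N^i$ and $Y=N^i\cap M_{k_j-1}$. We have $M(V)=M_{k_j-1}\oplus N^j$, so $N'=Y\oplus\theta(N')$ and $\dim Y\le d^2$. Induction on the degree finishes the proof.
\end{proof}

\begin{theorem}\label{nilpotent}
Let $R$ be a PI ring with nilpotent prime radical, $\si$ an endomorphism and $\de$ a $\si$-derivation of $R$. The following conditions are equivalent:
\begin{enumerate}
\item $S=R[x;\si,\de]$ is a PI ring.
\item $R[x;\si]$ is a PI ring and $(\mathrm{B}_d)$ holds for some $d$.
\item $(\mathrm{A}_d)$ and $(\mathrm{B}_d)$ hold for some $d$.
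\end{enumerate}
In particular, $R[x;\si]$ is PI if and only if $(\mathrm{A}_d)$ holds for some $d$.
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Lemma \ref{necessary}, applied to $S$ and to $R[x;\si]$.

$(3)\Rightarrow(1)$. Let $I$ be the ideal of $S$ generated by the values of $s_{2d^2}$. For irreducible $V$, we show by induction on $\gamma=|\Gamma(V)|$ that
$$M(V)\,I^{(d^2+1)^\gamma}=0 .$$

Suppose first that $V$ is a composition factor of $V^{\si^k}$ for some $k\ge1$; this covers $\gamma=1$. Then $V^{\si^k}\simeq V$. So $V^{\si^{jk}}$ is irreducible for all $j$, and hence so are all the twists of $V$. The representation $N'$ of Lemma \ref{induced}(2) is a free $K[\theta]$-module of rank at most $d^2$, on which $S$ acts $K[\theta]$-linearly. So $N'I=0$. Since $\codim N'\le d^2$, we also have $M(V)I\subseteq N'$. Thus $M(V)I^2=0$.

In the remaining case, take $N$ from Lemma \ref{induced}(1). The representation $N\cap M_d$ of $R$ embeds in $M_d/M_0$, so its dimension is at most $d\dim V\le d^2$. Each of its composition factors $U$ occurs in some $V^{\si^i}$ with $i\ge1$, so $\Gamma(U)\subseteq\Gamma(V)\setminus\{V\}$. Now $N$ is a quotient of $M(N\cap M_d)$, which has a filtration with at most $d^2$ factors $M(U)$. By induction, $N$ is killed by $I^{d^2(d^2+1)^{\gamma-1}}$. As $M(V)I\subseteq N$, the induction is complete.

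Hence $J=I^{(d^2+1)^d}$ kills $M(V)$ for every irreducible $V$. If $\sum_ir_ix^i\in J$, then $\sum_ivr_ix^i=0$ for all $v\in V$. So all $r_i$ lie in $B$, that is, $J\subseteq BS$. If $J^k\subseteq B^kS$, then $J^{k+1}\subseteq B^kJ\subseteq B^{k+1}S$. Therefore $J$ is nilpotent, and $S$ satisfies a power of $s_{2d^2}$.

When $\de=0$, letting $x$ act as zero shows that $(\mathrm{B}_d)$ holds for large $d$. This gives the last assertion.
\end{proof}

The proof does not require $B$ to be stable under $\si$ or $\de$. For noetherian $R$, the PI property of $R[x;\si]$ is described in \cite[Theorem 4.7]{LM}, so $(\mathrm{B}_d)$ is exactly what must be added to that theorem when $\de\ne0$. In two cases this condition can be made explicit.

\begin{corollary}\label{separate}
Let $R$ be a PI ring with nilpotent prime radical $B$.
\begin{enumerate}
\item Suppose $\si$ is onto or $R$ is commutative. Then $S$ is PI if and only if $R[x;\si]$ is PI and there is $n$ such that, for every irreducible representation $\rho\colon R\to M_r(K)$, the maps $\rho,\rho\de,\dots,\rho\de^n$ are linearly dependent over $K$.
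\item Suppose $R$ is commutative. Then $S$ is PI if and only if there are $k,n\ge1$ such that, for all $a,a_0,\dots,a_n\in R$,
$$\si^{2k}(a)-\si^k(a)\in B\qquad\mbox{and}\qquad\det(\de^i(a_j))_{0\le i,j\le n}\in B .$$
\end{enumerate}
\end{corollary}
\begin{proof}
(1) In both cases, twists of irreducible representations are irreducible. Let $V$ be the space of $\rho$.

Suppose $S$ is PI. By Lemma \ref{induced}(2), an element of $K\otimes_\ZZ R$ which kills $M_{d^2}$ kills $M(V)$. The constant term of $(vx^i)a$ is $v\de^i(a)$. So the $K$-linear extensions of all the maps $\rho\de^i$ factor through the image of $K\otimes_\ZZ R$ in $\End_K(M_{d^2})$. The dimensions of this image and of $V$ are bounded independently of $V$, and hence so is the dimension of the span of the $\rho\de^i$.

Conversely, suppose $\sum_{i\le n}g_i\,\rho\de^i=0$, where $g_i\in K$ are not all zero. The ring $R$ is a left $S$-module with $x$ acting as $\de$, so $\Hom_\ZZ(R,K)$ is a representation of $S$. Fix a nonzero linear form $\mu$ on $V$ and put $\lambda_v(a)=\mu(va)$. The map $v\mapsto\lambda_v$ is a nonzero homomorphism of representations of $R$, so it is injective. Since $\sum_ig_i\lambda_vx^i=0$ for all $v$, its image generates a representation of $S$ of dimension at most $n\dim V$. Thus $(\mathrm{B}_d)$ holds for some $d$, and Theorem \ref{nilpotent} applies.

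(2) Here the irreducible representations are the homomorphisms $\rho\colon R\to K$. Condition $(\mathrm{A}_d)$ implies $\rho\si^{2k}=\rho\si^k$ for all $\rho$, with $k=d!$. Conversely, these equalities imply $(\mathrm{A}_{2k})$. The maps $\rho,\dots,\rho\de^n$ are dependent if and only if $\rho$ kills all the displayed determinants. Now use (1).
\end{proof}

For a noninjective $\si$, it is not enough to look at the quotient field of $R$.

\begin{example}
Let $R=\QQ[y]$, $\si(f)=f(0)$ and $\de(f)=(f-f(0))/y$. Then $R[x;\si]$ is PI, and $\de(f)=qf-\si(f)q$ with $q=y^{-1}$. So the inclusion $R\subseteq\QQ(y)$ extends to $S$ by $x\mapsto q$. However, $\det(\de^i(y^j))_{0\le i,j\le n}=1$ for every $n$, so $S$ is not PI.
\end{example}

Finally, Theorem \ref{nilpotent} fails without nilpotency of the radical. No criterion valid for all rings, such as Theorem \ref{main}, can be expressed in terms of $R/B$ alone.

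\begin{example}
Let $R=\QQ[y_1,y_2,\dots]/(y_1^2,y_2^2,\dots)$, $\si=\mathrm{id}$ and $\de(y_i)=y_i$. Then $R/B=\QQ$ and $\de(R)\subseteq B$, so $(\mathrm{A}_1)$ and $(\mathrm{B}_1)$ hold. Let $a_j$, $0\le j\le n$, be nonzero monomials of degree $j$ in pairwise disjoint sets of variables. Then
$$W_n(\de;a_0,\dots,a_n)=\Delta_n(0,1,\dots,n)\,a_0\cdots a_n\ne0 .$$
By Corollary \ref{wronskian}, $R[x;\de]$ is not a PI ring.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{BZ} K.A. Brown, J.J. Zhang, \emph{Iterated Hopf Ore extensions in positive characteristic}, arXiv:2004.14702.
\bibitem{C} G. Cauchon, \emph{Les T-anneaux et les anneaux \`a identit\'es polynomiales noeth\'eriens}, Th\`ese, Orsay, 1977.
\bibitem{CHR} S.U. Chase, D.K. Harrison, A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965).
\bibitem{CL} C.-L. Chuang, T.-K. Lee, \emph{Ore extensions which are GPI-rings}, Manuscripta Math. 124 (2007).
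\bibitem{DS} R.F. Damiano, J. Shapiro, \emph{Twisted polynomial rings satisfying a polynomial identity}, J. Algebra 92 (1985).
\bibitem{DI} F. DeMeyer, E. Ingraham, \emph{Separable Algebras over Commutative Rings}, Lecture Notes in Math. 181, Springer, 1971.
\bibitem{GG} J. G\'omez, C. Gallego, \emph{The PI property of skew PBW extensions}, arXiv:2606.29060.
\bibitem{Jo} D.A. Jordan, \emph{Bijective extensions of injective ring endomorphisms}, J. London Math. Soc. 25 (1982).
\bibitem{KR} A. Kanel-Belov, L.H. Rowen, \emph{Computational Aspects of Polynomial Identities}, A K Peters, 2005.
\bibitem{KR2} A. Kanel-Belov, L.H. Rowen, \emph{The Braun--Kemer--Razmyslov theorem for affine PI-algebras}, arXiv:1405.0730.
\bibitem{La} V.N. Latyshev, \emph{On Regev's theorem on identities in a tensor product of PI-algebras}, Uspekhi Mat. Nauk 27 (1972).
\bibitem{LM} A. Leroy, J. Matczuk, \emph{Ore extensions satisfying a polynomial identity}, arXiv:0707.0173.
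\bibitem{LM2} A. Leroy, J. Matczuk, \emph{On $q$-skew iterated Ore extensions satisfying a polynomial identity}, arXiv:1003.5405.
\bibitem{MR} J.C. McConnell, J.C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.
\bibitem{NS} R. Nagpal, A. Snowden, \emph{Symmetric subvarieties of infinite affine space}, arXiv:2011.09009.
\bibitem{PV} J.-L. Pascaud, J. Valette, \emph{Polyn\^omes tordus \`a identit\'e polynomiale}, Comm. Algebra 16 (1988).
\bibitem{R} L.H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.
\end{thebibliography}

\end{document}
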